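\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=2.2cm,vmargin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{ee}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the first order semiclassical\\
expansion of the Levy--Lieb functional}
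\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Colombo, Di Marino and Stra on the
first order term of the Levy--Lieb functional in the semiclassical limit. The
lower bound is obtained by completing a square. The upper bound comes from an
explicit wavefunction whose marginals are exactly the prescribed ones, and
requires no assumption on the tails of the density.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Density Functional Theory the ground state energy of $N$ electrons is computed
by minimizing first among the wavefunctions with a given one-particle density
$\rho$, and then over $\rho$. The first minimization defines the Levy--Lieb
functional \cite{Levy,Lieb}
\[
F^\eps(\rho)=\inf\left\{\int_{\R^{dN}}\Bigl(\frac\eps2|\nabla\psi|^2
+V_\ee|\psi|^2\Bigr)\dd x\;:\;\psi\in H^1(\R^{dN}),\ \psi\mapsto\rho\right\},
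\]
where $V_\ee=\sum_{i<j}|x_i-x_j|^{-1}$ and $\rho$ is a probability density on
$\R^d$. The constraint $\psi\mapsto\rho$ asks that $|\psi|^2$ belong to the set
$\Pi_N(\rho)$ of probability measures on $\R^{dN}$ with all $N$ marginals equal
to $\rho$.

The limit $\eps\to0$ describes strictly correlated electrons \cite{Seidl}. It was
proved in \cite{CFK,BDP,Lewin,CFK2}, in increasing generality, that
$F^\eps(\rho)$ converges to the optimal transport cost
\[
F_{OT}(\rho)=\min\left\{\int V_\ee\dd\gamma\;:\;\gamma\in\Pi_N(\rho)\right\}.
\]
Let $\Pi_0(\rho)$ be the set of minimizers. A Kantorovich potential is a Lipschitz
function $u\in L^1(\rho)$ such that $N\int u\dd\rho=F_{OT}(\rho)$ and
\begin{equation}\label{eq:V}
V(x_1,\dots,x_N):=V_\ee(x_1,\dots,x_N)-u(x_1)-\dots-u(x_N)\ge0 .
\end{equation}
Such a function exists for every absolutely continuous $\rho$ \cite{BCD}. Since
\begin{equation}\label{eq:gap}
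\int V\dd\gamma=\int V_\ee\dd\gamma-F_{OT}(\rho)
\qquad\text{for all }\gamma\in\Pi_N(\rho),
\end{equation}
the optimal plans are exactly those concentrated on $\{V=0\}$. Gori-Giorgi,
Vignale and Seidl \cite{GVS} predicted that the next term in $F^\eps$ is the
energy of the zero point oscillations around this set, which is $\sqrt\eps$ times
\[
F_{ZPO}(\rho)=\inf\left\{\frac12\int\tr\sqrt{D^2V}\dd\gamma\;:\;
\gamma\in\Pi_0(\rho)\right\}.
\]
The purpose of this paper is to give a short proof of the following result of
Colombo, Di Marino and Stra \cite[Theorem 1.1]{CDS}.

\begin{theorem}\label{thm:main}
Assume that $F^\eps(\rho)<\infty$ and that the function $V$ in \eqref{eq:V} is of
class $C^2$ in a neighborhood of $\{V=0\}$.
\begin{itemize}
\item For all $N\ge2$ and $d\ge1$,
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0}\frac{F^\eps(\rho)-F_{OT}(\rho)}{\sqrt\eps}\ge F_{ZPO}(\rho).
\end{equation}
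\item For $d=1$, $N=2$ and a positive density $\rho\in C^1(\R)$,
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\frac{F^\eps(\rho)-F_{OT}(\rho)}{\sqrt\eps}\le F_{ZPO}(\rho).
\end{equation}
\end{itemize}
\end{theorem}

As in \cite{CDS}, we use \eqref{eq:gap} to write
\begin{equation}\label{eq:E}
\frac{F^\eps(\rho)-F_{OT}(\rho)}{\sqrt\eps}=\inf_{\psi\mapsto\rho}E_\eps(\psi),
\qquad
E_\eps(\psi)=\int\Bigl(\frac{\sqrt\eps}2|\nabla\psi|^2
+\frac{V}{\sqrt\eps}|\psi|^2\Bigr)\dd x ,
\end{equation}
and we treat the two inequalities separately. In the first one the marginals play
no role.

\begin{theorem}[Lower bound with free marginals]\label{thm:lower}
Let $V:\R^n\to[0,\infty]$ be lower semicontinuous, and of class $C^2$ in a
neighborhood of $\{V=0\}$. Suppose that, along a sequence $\eps\to0$, the
functions $\psi_\eps\in H^1(\R^n)$ satisfy $\int|\psi_\eps|^2=1$,
$|\psi_\eps|^2\weakto\gamma$ in duality with $C_c(\R^n)$, and
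$\liminf E_\eps(\psi_\eps)<\infty$. Then $\gamma$ is concentrated on $\{V=0\}$ and
\[
\liminf_{\eps\to0}E_\eps(\psi_\eps)\ge\frac12\int\tr\sqrt{D^2V}\dd\gamma .
\]
\end{theorem}

For two electrons on the line the optimal plan is $\gamma_0=(\Id,T)_\#\rho$, where
$T(x)$ is the point such that $\rho$ has mass $1/2$ between $x$ and $T(x)$. The
frequency of the oscillations is
\begin{equation}\label{eq:omega}
\omega(x)=\left[\frac{2}{|x-T(x)|^3}
\left(\frac{\rho(x)}{\rho(T(x))}+\frac{\rho(T(x))}{\rho(x)}\right)\right]^{1/2},
\end{equation}
and $F_{ZPO}(\rho)=\frac12\int\omega\dd\rho$. These facts are known, see
\cite{Seidl,CFK,CDD} for the map and \cite{GVS,GSGG} for the frequency. We reprove
them along the way.

\begin{theorem}[Recovery sequence]\label{thm:rec}
Let $d=1$, $N=2$, and let $\rho$ be a continuous positive probability density with
$\sqrt\rho\in H^1(\R)$. There are $\psi_\eps\in H^1(\R^2)$ such that
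$\psi_\eps\mapsto\rho$, $|\psi_\eps|^2\weakto\gamma_0$ and
\[
\limsup_{\eps\to0}E_\eps(\psi_\eps)\le\frac12\int_\R\omega\dd\rho<\infty .
\]
\end{theorem}

The corresponding statement in \cite[Theorem 1.3]{CDS} assumes $\rho\in C^1$ and
$u''\in L^\infty$, and the latter is checked there when
$\liminf_{|x|\to\infty}|x|^3\rho(x)>0$. (We refer throughout to the arXiv version
of June 2021.) Theorem~\ref{thm:rec} needs neither assumption. It therefore gives
\eqref{eq:limsup} in the full generality in which it is stated, including the
exponentially decaying densities, for which \cite{CDS} raises the question.

\paragraph{Singular perturbations of optimal transport.}
In sharp expansions of penalized transport problems, the main obstacle is that the
natural local profile has the wrong marginals. The usual remedy is to correct them
afterwards. In \cite{CDS} most of the mass is covered by truncated Gaussians placed
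along a piecewise linear approximation of $T$. The rest is coupled through a
Benamou--Brenier estimate and then regularized by the deconvolution of
\cite{BDP,Bindini}. For entropic and $L^p$ penalizations, Cardoso-Perell\'o,
Gonz\'alez-Sanz and Nutz \cite{CGN} complete a subcoupling by quantization. For the
entropy, Nenna, Pass, Pegon and Tocquec \cite{NPPT} observe that a centered kernel
preserves the marginals to first order, and then remove the remaining error. In
the construction below there is no error to remove.

\paragraph{A trial state with exact marginals.}
The distribution function of $\rho$ turns the line into the circle $\T=\R/\Z$, the
density into Lebesgue measure, and $T$ into the rotation $s\mapsto s+\frac12$.
Given a small width $w(s)>0$ and an even probability density $\chi^2$, we consider
the density on $\T^2$
\begin{equation}\label{eq:kernel}
\frac{\chi(z)^2}{w(s)}\,\bigl(1+zw'(s)\bigr),
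\qquad z=\frac{t-s-\frac12}{w(s)} .
\end{equation}
The first factor is an oscillator profile across the optimal graph, in the spirit
of the ansatz of \cite{GVS}. The second factor is the Jacobian of
$s\mapsto s+\frac12+zw(s)$, so it makes $t$ uniformly distributed. Its average in
$z$ is $1$, so $s$ stays uniformly distributed as well.

\paragraph{Scope.}
Apart from the existence of $u$, which is part of the setting, the proofs use only
textbook analysis. We do not reprove the unconstrained $\Gamma$-limsup inequality
of \cite[Theorem 1.2(b)]{CDS}, which is not needed for Theorem~\ref{thm:main}, and
we make no claim on the upper bound for $d\ge2$ or $N\ge3$.

\paragraph{Outline of the paper.}
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} by testing $E_\eps$ against
one vector field, a regularization of $(D^2V)^{-1/2}\nabla V$. This replaces the
localization, the implicit function theorem and the differentiation of measures
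used in \cite{CDS}. In Section~\ref{sec:rec} we write $\int V\dd\gamma$ in terms
of the probability that both electrons lie in a given arc, and we define the trial
state. Its energy is computed in Section~\ref{sec:energy}, with no separate
treatment of the tails. Section~\ref{sec:proof} concludes.

\section{Lower bound for the unconstrained problem}\label{sec:lower}

We combine two classical devices. One is the completion of the square that gives
the ground state energy of the harmonic oscillator, used for quadratic potentials
in \cite[Lemma 2.1]{CDS}. The other is the argument behind Glaeser's inequality
$|f'|^2\le2f\sup|f''|$ for nonnegative functions \cite{Glaeser}, which we apply
with a matrix in place of $\sup|f''|$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By lower semicontinuity,
$\int V\dd\gamma\le\liminf\sqrt\eps\,E_\eps(\psi_\eps)=0$. Thus $\gamma$ is
concentrated on $Z=\{V=0\}$. On this set $\nabla V=0$ and $D^2V\ge0$.

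\emph{Step 1: completing the square.} If $X\in C^1_c(\R^n;\R^n)$ satisfies
$|X|^2\le2V$, an integration by parts gives
\[
0\le\frac12\int\bigl|\eps^{1/4}\nabla\psi_\eps+\eps^{-1/4}\psi_\eps X\bigr|^2
\le E_\eps(\psi_\eps)-\frac12\int|\psi_\eps|^2\dive X .
\]
Hence
\begin{equation}\label{eq:square}
\liminf_{\eps\to0}E_\eps(\psi_\eps)\ge\frac12\int_Z\dive X\dd\gamma .
\end{equation}

\emph{Step 2: choice of the field.} Fix a compact set $K\subset Z$ and $\delta>0$.
By the Weierstrass theorem there is a symmetric matrix field $A$ with polynomial
entries such that
\[
0\le D^2V<A<D^2V+\delta\,\Id\qquad\text{on }K .
\]
Let $\bar x\in K$. For $x$ close to $\bar x$, the matrix $A(x)$ is positive definite
and the vector $v=A(x)^{-1}\nabla V(x)$ is small. By continuity, $D^2V\le A(x)$ on
the whole segment from $x$ to $x-v$, and Taylor's formula yields
\[
0\le V(x-v)\le V(x)-\nabla V(x)\cdot v+\tfrac12\,v\cdot A(x)v
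=V(x)-\tfrac12\bigl|A(x)^{-1/2}\nabla V(x)\bigr|^2 .
\]
So $K$ has an open neighborhood $W$ on which $V$ is $C^2$, $A>0$ and
$|A^{-1/2}\nabla V|^2\le2V$. Choose $\eta\in C^\infty_c(W;[0,1])$ equal to $1$ on
$K$. Then $X=\eta A^{-1/2}\nabla V$ is admissible in Step 1.

\emph{Step 3: conclusion.} Since $\nabla V=0$ on $Z$, we have
$\dive X=\eta\tr(A^{-1/2}D^2V)\ge0$ on $Z\cap W$, while $\dive X=0$ outside $W$. On
$K$, the monotonicity of the matrix square root and inverse gives
$A^{-1/2}\ge(D^2V+\delta\,\Id)^{-1/2}$. If $\sigma_1,\dots,\sigma_n$ are the
eigenvalues of $D^2V$, it follows that on $K$
\[
\dive X\ge\sum_{i=1}^n\frac{\sigma_i}{\sqrt{\sigma_i+\delta}}
\ge\tr\sqrt{D^2V}-n\sqrt\delta .
\]
Insert this in \eqref{eq:square}, let $\delta\to0$, and then let $K$ increase
to $Z$.
\end{proof}

\section{The recovery sequence}\label{sec:rec}

In this section and in the next one, $d=1$, $N=2$ and $\rho$ is as in
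Theorem~\ref{thm:rec}. In particular $\rho$ is bounded.

\subsection{The transport problem on the circle}

The function $R(x)=\int_{-\infty}^x\rho$ is a $C^1$ diffeomorphism of $\R$ onto
$(0,1)$. Let $Q=R^{-1}$ and $p=\rho\circ Q=1/Q'$. We identify $(0,1)$ with
$\T\setminus\{0\}$ and regard functions on $\T$ as $1$-periodic functions. Note that
\begin{equation}\label{eq:sep}
\dist_\T(s,t)\le\|\rho\|_\infty|Q(s)-Q(t)| .
\end{equation}
Plans $\gamma\in\Pi_2(\rho)$ correspond bijectively to probability measures
$\pi=(R,R)_\#\gamma$ on $\T^2$ with uniform marginals. The map $T$ is
$T(x)=Q(R(x)+\frac12)$. It is of class $C^1$ away from the median
$x_0=Q(\frac12)$, with $T'(x)=\rho(x)/\rho(T(x))$, and $\gamma_0$ corresponds to the
uniform measure $\pi_0$ on the antipodal pairs $(s,s+\frac12)$. Set
\[
m(s,t)=\frac{2}{p(s)p(t)|Q(s)-Q(t)|^3},\qquad
\mu(s)=m\bigl(s,s+\tfrac12\bigr),\qquad
k(s)=p(s)^2+p\bigl(s+\tfrac12\bigr)^2 .
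\]
The function $m$ is symmetric, $\mu$ has period $\frac12$, and $k$ is bounded. By
\eqref{eq:omega} we have $\omega(Q(s))^2=k(s)\mu(s)$, so that
\begin{equation}\label{eq:kmu}
\int_\R\omega\dd\rho=\int_0^1\sqrt{k\mu}\dd s .
\end{equation}

The next lemma rests on writing the Coulomb cost as a superposition of indicator
functions of intervals. This is the one-dimensional case of the decomposition in
\cite{HS}, and is closely related to Hoeffding-type identities for couplings
\cite{CSS}.

\begin{lemma}\label{lem:arcs}
The plan $\gamma_0$ is the only element of $\Pi_0(\rho)$. For every
$\gamma\in\Pi_2(\rho)$,
\begin{equation}\label{eq:arcs}
\int V\dd\gamma=\int_0^{1/2}\!\!\int_0^1
m(\alpha,\beta)\,\pi\bigl((\alpha,\beta)^2\bigr)\dd\alpha\dd r,
\qquad\beta=\alpha+\tfrac12-r,
\end{equation}
where $(\alpha,\beta)$ is seen as an arc of $\T$.
\end{lemma}

\begin{proof}
For $x\le y$ we have
$|x-y|^{-1}=\int_{-\infty}^x\int_y^\infty2(y'-x')^{-3}\dd y'\dd x'$. By Tonelli's
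theorem and the substitution $x'=Q(\alpha)$, $y'=Q(\beta)$,
\[
\int V_\ee\dd\gamma=\iint_{0<\alpha<\beta<1}
m(\alpha,\beta)\,\pi\bigl((\alpha,\beta)^2\bigr)\dd\alpha\dd\beta .
\]
When $\beta-\alpha>\frac12$ we pass to the complementary arc: as the marginals of
$\pi$ are uniform,
\[
\pi\bigl((\alpha,\beta)^2\bigr)
=2(\beta-\alpha)-1+\pi\bigl((\beta,\alpha+1)^2\bigr).
\]
After this replacement, almost every arc of length less than $\frac12$ appears
exactly once. Hence $\int V_\ee\dd\gamma=C+I(\pi)$, where $I(\pi)\ge0$ is the
right-hand side of \eqref{eq:arcs} and $C$ does not depend on $\gamma$.

An arc shorter than $\frac12$ contains no antipodal pair, so $I(\pi_0)=0$. Thus
$F_{OT}(\rho)=C=\int V_\ee\dd\gamma_0$, which is finite by \eqref{eq:sep}, and
\eqref{eq:arcs} follows from \eqref{eq:gap}. If $I(\pi)=0$, then $\pi(J^2)=0$ for a
countable dense family of open arcs $J$ shorter than $\frac12$. These squares cover
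all the pairs that are not antipodal, and therefore $\pi=\pi_0$.
\end{proof}

The tails of $\rho$ enter the proof only through the following observation.

\begin{lemma}\label{lem:L1}
We have $\mu\in L^1(\T)$, and $m(\cdot,\cdot+\frac12-r)\to\mu$ in $L^1(\T)$ as
$r\to0$.
\end{lemma}

\begin{proof}
Let $\nu=p^{-1}(1+|Q|)^{-3}$, so that
$\int_0^1\nu\dd s=\int_\R(1+|x|)^{-3}\dd x<\infty$. Suppose that
$\dist_\T(s,t)\ge\frac14$. One of the two points, say $t$, lies in
$[\frac18,\frac78]$, where $Q$ and $1/p$ are bounded. Together with \eqref{eq:sep}
this gives $1+|Q(s)|\le C|Q(s)-Q(t)|$ and $m(s,t)\le C\nu(s)$, with $C$ depending
only on $\rho$. Consequently
\[
m\bigl(s,s+\tfrac12-r\bigr)\le C\nu(s)+C\nu\bigl(s+\tfrac12-r\bigr)
\qquad\text{for }|r|\le\tfrac14 ,
\]
and these functions of $s$ are uniformly integrable. As $r\to0$ they converge to
$\mu(s)$ for every $s\ne0,\frac12$. The claim follows from Vitali's theorem.
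\end{proof}

\begin{lemma}\label{lem:ZPO}
If $V$ is $C^2$ in a neighborhood of $\{V=0\}$, then
$F_{ZPO}(\rho)=\frac12\int\omega\dd\rho$.
\end{lemma}

\begin{proof}
Since $\gamma_0$ is optimal and $\rho>0$, by continuity $V(x,T(x))=0$ for all
$x\ne x_0$, and so $\nabla V(x,T(x))=0$. Differentiating in $x$, we see that
$(1,T'(x))$ belongs to the kernel of $D^2V(x,T(x))$. The off-diagonal entry of this
matrix is that of $D^2V_\ee$, namely $-2|x-T(x)|^{-3}$. Therefore
\[
D^2V(x,T(x))=\frac{2}{|x-T(x)|^3}
\begin{pmatrix}T'(x)&-1\\-1&1/T'(x)\end{pmatrix},
\]
with eigenvalues $0$ and $\omega(x)^2$. By Lemma~\ref{lem:arcs}, $\gamma_0$ is the
only competitor in the definition of $F_{ZPO}(\rho)$.
\end{proof}

\subsection{Definition of the trial state}\label{sec:trial}

Fix a positive function $a\in C^\infty(\T)$ and an even real function
$\chi\in C^\infty_c((-L,L))$ with $\int\chi^2=1$. Put
\[
\lambda=\eps^{1/4},\qquad w=\lambda a,\qquad\Phi_z(s)=s+\tfrac12+zw(s),
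\]
and let $\eps$ be so small that $Lw\le\frac14$ and $L|w'|\le\frac12$. For $|z|\le L$,
the map $\Phi_z$ is an increasing diffeomorphism of $\R$ with
$\Phi_z(s+1)=\Phi_z(s)+1$ and $s<\Phi_z(s)<s+1$. For $s\le t<s+1$ define
\begin{equation}\label{eq:phi}
\phi(s,t)=\chi(z)\sqrt{\frac{1+zw'(s)}{w(s)}},\qquad z=\frac{t-s-\frac12}{w(s)},
\end{equation}
with $\phi=0$ if $|z|\ge L$. This is a smooth function on $\T^2$, it vanishes where
$\dist_\T(s,t)\le\frac14$, and its square is \eqref{eq:kernel}. The trial state is
\begin{equation}\label{eq:psi}
\psi_\eps(x,y)=\sqrt{\rho(x)\rho(y)}\;\phi\bigl(R(x),R(y)\bigr).
\end{equation}
It belongs to $H^1(\R^2)$, because $\sqrt\rho\in H^1(\R)$ and the last factor is
bounded and Lipschitz. The measure on $\T^2$ that corresponds to $\psi_\eps^2$ is
$\pi_\eps=\phi^2\dd s\dd t$.

\begin{lemma}\label{lem:marg}
Both marginals of $\pi_\eps$ are uniform, that is, $\psi_\eps\mapsto\rho$.
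\end{lemma}

\begin{proof}
For fixed $s$ substitute $t=\Phi_z(s)$, $\mathrm dt=w(s)\dd z$. For every bounded
Borel function $f$ on $\T^2$ we get
\begin{equation}\label{eq:rep}
\int f\dd\pi_\eps=\int_{-L}^L\chi(z)^2\int_0^1
f\bigl(s,\Phi_z(s)\bigr)\,\Phi_z'(s)\dd s\dd z .
\end{equation}
If $f$ depends only on $t$, the inner integral equals $\int_0^1f$ for each $z$. If
$f$ depends only on $s$, we integrate first in $z$ and use
$\int\chi(z)^2(1+zw'(s))\dd z=1$.
\end{proof}

\section{Potential and kinetic energy of the trial state}\label{sec:energy}

We keep $a$ and $\chi$ fixed and let $\eps\to0$.

\begin{proposition}\label{prop:energy}
The function $\psi_\eps$ in \eqref{eq:psi} satisfies
\begin{align}
\lim_{\eps\to0}\frac1{\sqrt\eps}\int V\psi_\eps^2
&=\frac12\int_\R z^2\chi^2\dd z\int_0^1\mu a^2\dd s,\label{eq:pot}\\
\lim_{\eps\to0}\frac{\sqrt\eps}2\int|\nabla\psi_\eps|^2
&=\frac12\int_\R(\chi')^2\dd z\int_0^1\frac{k}{a^2}\dd s.\label{eq:kin}
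\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{eq:pot}.} Let $J=(\alpha,\beta)$, with
$\beta=\alpha+\frac12-r$ and $0<r<\frac12$. When $f$ is the indicator function of
$J^2$, the inner integral in \eqref{eq:rep} is the length of
$(\Phi_z(\alpha),\Phi_z(\beta))\cap(J+\Z)$. Since $s<\Phi_z(s)<s+1$, this set is the
union of the two possibly empty intervals $(\Phi_z(\alpha),\beta)$ and
$(\alpha+1,\Phi_z(\beta))$. Their lengths are $(-zw(\alpha)-r)_+$ and
$(zw(\beta)-r)_+$. As $\chi$ is even,
\[
\pi_\eps(J^2)=\int_{-L}^L\chi(z)^2
\Bigl[(zw(\alpha)-r)_++(zw(\beta)-r)_+\Bigr]\dd z .
\]
This vanishes for $r\ge\lambda M$, where $M=L\max a$. We insert it in
\eqref{eq:arcs} and set $r=\lambda\xi$, so that $\beta=\alpha+\frac12-\lambda\xi$:
\[
\frac1{\lambda^2}\int V\psi_\eps^2
=\int_{-L}^L\chi(z)^2\int_0^M\!\!\int_0^1m(\alpha,\beta)
\Bigl[(za(\alpha)-\xi)_++(za(\beta)-\xi)_+\Bigr]\dd\alpha\dd\xi\dd z .
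\]
As $\lambda\to0$, the bracket is bounded and converges uniformly. By
Lemma~\ref{lem:L1}, $m(\alpha,\beta)\to\mu(\alpha)$ in $L^1(\mathrm d\alpha)$,
uniformly for $\xi\in[0,M]$. Since $\int_0^M(za-\xi)_+\dd\xi=\frac12z_+^2a^2$, the
limit is
\[
\frac12\int_\R z_+^2\chi^2\dd z\int_0^1\mu(\alpha)
\Bigl[a(\alpha)^2+a\bigl(\alpha+\tfrac12\bigr)^2\Bigr]\dd\alpha .
\]
This is \eqref{eq:pot}, because $\chi$ is even and $\mu$ has period $\frac12$.

\emph{Step 2: proof of \eqref{eq:kin}.} With $s=R(x)$ and $t=R(y)$,
\[
\nabla\psi_\eps=\phi\,\nabla\sqrt{\rho(x)\rho(y)}+G,\qquad
G=\sqrt{\rho(x)\rho(y)}\,\bigl(p(s)\,\partial_s\phi,\;p(t)\,\partial_t\phi\bigr).
\]
By Lemma~\ref{lem:marg}, the first term has squared $L^2$ norm
$2\int|(\sqrt\rho)'|^2$. This does not depend on $\eps$, so it suffices to find the
limit of $\lambda^2\int|G|^2$.

In \eqref{eq:phi} we have $\partial_tz=1/w$ and $\partial_sz=-(1+zw')/w$, and
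$w,w',w''$ are $O(\lambda)$. Hence, uniformly for $|z|\le L$,
\[
w^{3/2}\,\partial_t\phi=\chi'(z)+O(\lambda),\qquad
w^{3/2}\,\partial_s\phi=-\chi'(z)+O(\lambda),
\]
and both derivatives vanish for $|z|\ge L$. Using again
$\mathrm dt=w(s)\dd z$, we obtain
\begin{align*}
\lambda^2\int|G|^2\dd x\dd y
&=\lambda^2\int_{\T^2}\Bigl(p(s)^2|\partial_s\phi|^2
+p(t)^2|\partial_t\phi|^2\Bigr)\dd s\dd t\\
&=\int_{-L}^L\chi'(z)^2\int_0^1\frac{p(s)^2+p(\Phi_z(s))^2}{a(s)^2}\dd s\dd z
+O(\lambda).
\end{align*}
The function $p$ is bounded and continuous on $\T\setminus\{0\}$, and
$\Phi_z(s)\to s+\frac12$. Dominated convergence gives \eqref{eq:kin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:rec}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The integral $\int\omega\dd\rho$ is finite by \eqref{eq:kmu} and
Lemma~\ref{lem:L1}. Let $\mathcal E(a,\chi)$ be the sum of the right-hand sides of
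\eqref{eq:pot} and \eqref{eq:kin}. We claim that
\begin{equation}\label{eq:inf}
\inf_{a,\chi}\mathcal E(a,\chi)\le\frac12\int_0^1\sqrt{k\mu}\dd s
=\frac12\int_\R\omega\dd\rho .
\end{equation}
Taking for $\chi$ normalized cutoffs of $e^{-z^2/2}$, we can make both
$\int z^2\chi^2$ and $\int(\chi')^2$ arbitrarily close to $\frac12$. The infimum is
therefore at most
\[
\frac14\int_0^1\Bigl(\frac{k}{a^2}+\mu a^2\Bigr)\dd s
\]
for every smooth positive $a$. By mollification and dominated convergence, the same
is true for every measurable $a$ bounded away from $0$ and $\infty$. The integrand
is convex in $a$ and attains its minimum $2\sqrt{k\mu}$ at $a_*=(k/\mu)^{1/4}$. Let
$a_j=\min\{\max\{a_*,1/j\},j\}$. Since $a_j$ lies between $a_*$ and $1$, the
corresponding integrand is at most $k+\mu\in L^1(\T)$. Letting $j\to\infty$ proves
\eqref{eq:inf}.

For each $j$ choose $a$ and $\chi$ with
$\mathcal E(a,\chi)<\frac12\int\omega\dd\rho+\frac1j$. By
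Proposition~\ref{prop:energy}, the energy of the associated trial state obeys the
same bound for all $\eps\le\eps_j$, and we may assume that $\eps_j$ decreases
strictly to $0$. Let $\psi_\eps$ be this trial state for
$\eps_{j+1}<\eps\le\eps_j$. Then $\psi_\eps\mapsto\rho$ by Lemma~\ref{lem:marg}, and
the energy bound holds. Finally, $\Pi_2(\rho)$ is weakly compact and
$\int V\psi_\eps^2\to0$, so every limit point of $\psi_\eps^2$ is an optimal plan.
By Lemma~\ref{lem:arcs} it is $\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the left-hand side of \eqref{eq:liminf} is finite. By
\eqref{eq:E}, it is the limit of $E_\eps(\psi_\eps)$ along some sequence
$\eps\to0$, with $\psi_\eps\mapsto\rho$. Since $\Pi_N(\rho)$ is weakly compact, we
may also assume that $|\psi_\eps|^2\weakto\gamma\in\Pi_N(\rho)$. By
Theorem~\ref{thm:lower}, $\gamma$ is concentrated on $\{V=0\}$, hence optimal, and
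\[
\lim E_\eps(\psi_\eps)\ge\frac12\int\tr\sqrt{D^2V}\dd\gamma\ge F_{ZPO}(\rho).
\]

Now let $d=1$, $N=2$ and $\rho>0$. As $F^\eps(\rho)<\infty$, there is
$\psi\in H^1(\R^2)$ with $\psi\mapsto\rho$. Then
$\sqrt{\rho(x)}=\|\psi(x,\cdot)\|_{L^2}$ belongs to $H^1(\R)$, its derivative being
bounded by $\|\partial_x\psi(x,\cdot)\|_{L^2}$ (the Hoffmann-Ostenhof inequality,
see \cite{Lieb}). Thus Theorem~\ref{thm:rec} applies, and \eqref{eq:limsup} follows
from \eqref{eq:E} and Lemma~\ref{lem:ZPO}.
\end{proof}

\begin{remark}
For $\rho$ as in Theorem~\ref{thm:rec}, the regularity assumption on $V$ always
holds. Indeed, $V(\cdot,T(x))$ is minimal at $x$, so for almost every $x$ the
Lipschitz function $u$ satisfies $u'(x)=\sign(T(x)-x)\,|T(x)-x|^{-2}$. The
right-hand side is $C^1$ away from $x_0$ and tends to $0$ at $x_0$. Hence
$u\in C^1(\R)\cap C^2(\R\setminus\{x_0\})$ and $u'(x_0)=0$. In particular
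$\partial_xV(x_0,y)\ne0$ for $y\ne x_0$, so $V$ has no zero on the line $x=x_0$ nor,
by symmetry, on $y=x_0$. Therefore
\[
F^\eps(\rho)=F_{OT}(\rho)+\frac{\sqrt\eps}2\int_\R\omega\dd\rho+o(\sqrt\eps)
\]
for every continuous positive density with $\sqrt\rho\in H^1(\R)$.
\end{remark}

\end{document}
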